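\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}

\begin{document}
\title{On the Capacity Regions of Gaussian Interference Channels and Cellular Networks to Within a Vanishing Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three capacity regions that are known to within a constant number of bits: those of the two-user Gaussian interference channel (IC), and of the $K$-user IC and cellular networks in the regime where treating interference as noise (TIN) attains the generalized degrees-of-freedom. We show that the gap to Gaussian coding in fact tends to zero, along the whole boundary and under individual power constraints. First, for every $K$-user IC, TIN with power control is within $\log(1+2\rho)$ bits per user of the capacity region, where $\rho$ is the largest of the numbers $1/\mathrm{SINR}_k$ and $\sum_{j\ne k}\mathrm{INR}_{kj}/\mathrm{SINR}_j$. This bound holds at all SNRs, does not involve $K$, is tight up to a factor of four, and vanishes in the interior of the TIN regime. Second, when the multi-cell TIN conditions hold strictly, we determine the uplink capacity region up to a gap that decays polynomially in the SNR. The same holds in the downlink for cells with at most two users, and for larger cells under a less noisy condition on all but the last user. Third, for the two-user IC, the Gaussian Han--Kobayashi region converges to the capacity region for all strength levels outside six hyperplanes. The proofs turn the entropy powers of an arbitrary code, measured at suitable noise levels, into the power allocation of a Gaussian code.
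\end{abstract}

\section{Introduction}
Much of what is known about the capacity of wireless interference networks takes the form of constant-gap approximations. Etkin, Tse and Wang \cite{ETW} located the capacity region of the two-user Gaussian interference channel (IC) to within one bit. Geng, Naderializadeh, Avestimehr and Jafar \cite{GNAJ} found a regime of the $K$-user IC in which power control and treating interference as noise (TIN) attain the generalized degrees-of-freedom (GDoF) region, and come within $\log(3K)$ bits of capacity. This was extended to cellular uplinks by Joudeh and Clerckx \cite{JC}, and to downlinks by Joudeh, Yi, Clerckx and Caire \cite{JYCC}.

These results determine the slope of capacity in the SNR, but not its constant term. They leave open whether better codes can gain several bits per user over TIN, for instance by aligning interferers that arrive at similar levels. With $100$ users, the gap in \cite{GNAJ} exceeds eight bits per user.

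Outside strong interference, sharper results mostly concern single points of the region. TIN attains the exact sum capacity in the noisy interference regime \cite{SKC,MK,AV}, recently enlarged by Tan and Jafar \cite{TJ}. The symmetric rate of the symmetric two-user IC is known asymptotically in some regimes \cite{ETW}, and its high-SNR behavior at fixed cross gains is studied in \cite{Nam}. On the other hand, Wydaeghe \cite{Wyd} has shown that Gaussian Han--Kobayashi (HK) coding is not exactly optimal in general. We are not aware of an earlier characterization of an entire capacity region, with vanishing error, in the weak interference regimes of \cite{ETW,GNAJ,JC,JYCC}.

This paper gives such characterizations.
\begin{enumerate}
\item \emph{$K$-user IC:} We bound the distance between the TIN region and the capacity region of an arbitrary IC by $\log(1+2\rho)$, for one explicit parameter $\rho$ (Theorem \ref{thm:ic}). The bound is non-asymptotic and independent of the number of users.
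\item \emph{Cellular networks:} Under the strict form of the multi-cell TIN conditions, we identify the uplink and downlink capacity regions, up to a vanishing gap, with two explicit convex regions governed by a matrix and its transpose (Theorem \ref{thm:cell}). The downlink needs an extra condition in cells with three or more users.
\item \emph{Two-user IC:} For almost all strength levels, whether weak, mixed or strong, the gap between the Gaussian HK region and the capacity region tends to zero (Theorem \ref{thm:two}).
\end{enumerate}

Reading a power split off an entropy, by means of the entropy power inequality (EPI), goes back to Bergmans \cite{Berg}. It underlies the two-user outer bounds of \cite{Sato,Kramer} and the EPI-based tightening of the bounds of \cite{ETW} in \cite{AV}. Our noisy copies of the inputs play the role of the genie signals of \cite{ETW}. The additional step here is to choose their noise levels so that one set of entropy powers controls both the useful signal and the interference at every receiver, with a loss factor close to one.

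Section \ref{sec:model} gives the model, and Section \ref{sec:schemes} the schemes and regimes. The results are stated in Section \ref{sec:main}, and the outer bounds are proved in Section \ref{sec:outer}. Section \ref{sec:concl} concludes. The remaining proofs are in the appendices.

\subsection{Notation}
Logarithms are to base two, $\langle m\rangle=\{1,\dots,m\}$ and $(a)^+=\max\{a,0\}$. Inequalities and positive parts of vectors are componentwise, and $\mathbf 1$ is the all-ones vector.

\section{System Model}\label{sec:model}
\subsection{IBC, IMAC and IC}
There are $K\ge2$ cells. Cell $i$ has base station BS-$i$ and users UE-$(l,i)$, $l\in\langle L_i\rangle$. The coefficient between UE-$(l,i)$ and BS-$j$ is $h_{ij}^{[l]}\in\mathbb C$, and $g_{ij}^{[l]}=|h_{ij}^{[l]}|^2$. The downlink is the interfering broadcast channel (IBC) and the uplink is the interfering multiple access channel (IMAC), given respectively by
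\begin{equation}
Y_i^{[l]}=\sum_j h_{ij}^{[l]}X_j+Z_i^{[l]},\qquad
\bar Y_j=\sum_{i,l}h_{ij}^{[l]}\bar X_i^{[l]}+\bar Z_j .
\end{equation}
Signals are blocks in $\mathbb C^n$, and noises are i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$. Every transmitter has average power at most one. The coefficients are constant and known to all nodes, and direct gains are nonzero. When all $L_i=1$, the IBC is the $K$-user IC and we drop the superscripts.

We use the normalized noise and interference levels
\begin{equation}
\nu_i^{[l]}=1/g_{ii}^{[l]},\qquad \gamma_{ij}^{[l]}=g_{ij}^{[l]}/g_{ii}^{[l]}\quad(j\ne i).
\end{equation}

\subsection{Strength Levels}
In asymptotic statements, $g_{ij}^{[l]}=\kappa_{ij}^{[l]}P^{\alpha_{ij}^{[l]}}$ with $P\to\infty$. The strength levels $\alpha_{ij}^{[l]}\ge0$ and constants $\kappa_{ij}^{[l]}>0$ are fixed, and the phases are arbitrary. The constants absorb normalizations such as the uplink power $1/L_i$ in \cite{JYCC}.

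\subsection{Rates, Capacity and Gap}
UE-$(l,i)$ has an independent message $W_i^{[l]}$ of rate $R_i^{[l]}$, and $R_i^{[1:l]}=R_i^{[1]}+\dots+R_i^{[l]}$. The capacity regions $\mathcal C^{\rm IBC}$, $\mathcal C^{\rm IMAC}$ and $\mathcal C^{\rm IC}$ are defined with vanishing average error probability. For an achievable region $\mathcal A\subseteq\mathcal C$, the gap in bits per user is
\begin{equation}
\gap(\mathcal C,\mathcal A)=\inf\{\Delta\ge0:(\R-\Delta\mathbf 1)^+\in\mathcal A\text{ for all }\R\in\mathcal C\}.
\end{equation}

\section{Schemes and Regimes}\label{sec:schemes}
All schemes use Gaussian codebooks and no time-sharing.

\subsection{TIN in the IC}
For $\mathbf p\in[0,1]^K$ let $I_k(\mathbf p)=1+\sum_{j\ne k}g_{kj}p_j$. The region $\mathcal R^{\rm TIN}$ consists of all $\R\ge\mathbf0$ such that, for some $\mathbf p$, we have $R_k\le\log(1+g_{kk}p_k/I_k(\mathbf p))$ for all $k$.

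\subsection{Multi-Cell TIN}
In multi-cell TIN \cite{JC,JYCC}, each cell uses superposition and successive decoding, and treats the other cells as noise. Define a matrix $\M(\R)$ with zero diagonal and a vector $\mathbf b(\R)$ by
\begin{equation}
M_{ij}(\R)=\sum_l 2^{R_i^{[1:l]}}\gamma_{ij}^{[l]}\quad(j\neq i),\qquad
b_i(\R)=\sum_l2^{R_i^{[1:l]}}\nu_i^{[l]}.
\end{equation}
The regions of interest are
\begin{align}
\mathcal P^{\rm IBC}&=\big\{\R\ge\mathbf0:\ \mathbf b(\R)+\M(\R)\mathbf x\le\mathbf x\le\mathbf 1\text{ for some }\mathbf x>\mathbf0\big\},\\
\mathcal P^{\rm IMAC}&=\big\{\R\ge\mathbf0:\ \mathbf 1+\M(\R)^{\mathsf T}\mathbf y\le\mathbf y,\ \ 2^{R_i^{[1:l]}}y_i\le g_{ii}^{[l]}\ \forall i,l,\text{ for some }\mathbf y>\mathbf0\big\}.
\end{align}
Here $x_i$ bounds the transmit power of BS-$i$, and $y_i$ bounds the interference plus noise at BS-$i$. Both regions are convex, because the constraints are of log-sum-exp type in $(\R,\log\mathbf x)$ and $(\R,\log\mathbf y)$.

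\subsection{Han--Kobayashi Coding}
For the two-user IC, $\mathcal R^{\rm HK}$ consists of all $(R_1,R_2)$ for which there are private powers $p_k\in[0,1]$ and common rates $r_k\in[0,R_k]$ such that, for $\{k,j\}=\{1,2\}$ and $I_k=1+g_{kj}p_j$,
\begin{equation}\label{eq:hk}
\begin{aligned}
R_k-r_k&\le\log\frac{1+g_{kk}p_k+g_{kj}p_j}{I_k},&\quad R_k&\le\log\frac{1+g_{kk}+g_{kj}p_j}{I_k},\\
R_k-r_k+r_j&\le\log\frac{1+g_{kk}p_k+g_{kj}}{I_k},& R_k+r_j&\le\log\frac{1+g_{kk}+g_{kj}}{I_k}.
\end{aligned}
\end{equation}
This region is achievable \cite{HK,CMG}; see also \cite[Sec.~6.5]{EGK}.

\subsection{Definitions and Prior Results}
\begin{definition}[Strict TIN regime]\label{def:tin}
For all cells $i\notin\{j,k\}$, all $2\le l\le L_i$ and all $m\in\langle L_k\rangle$,
\begin{equation}\label{eq:T0}
\alpha_{ii}^{[l]}>\alpha_{ii}^{[l-1]},\qquad
\alpha_{ii}^{[1]}>\alpha_{ij}^{[1]}+\alpha_{ki}^{[m]},
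\end{equation}
and at least one of the following holds:
\begin{subequations}\label{eq:T1}
\begin{align}
\alpha_{ii}^{[l]}&>\alpha_{ij}^{[l]}+\alpha_{ii}^{[l-1]},\label{eq:Ta}\\
\alpha_{ii}^{[l]}&>2\alpha_{ij}^{[l]}+\alpha_{ii}^{[l-1]}-\alpha_{ij}^{[l-1]}.\label{eq:Tb}
\end{align}
\end{subequations}
\end{definition}
These are the multi-cell TIN conditions of \cite{JC,JYCC}, made strict and imposed only on consecutive users. Those papers prove that multi-cell TIN is within a constant gap of capacity under the non-strict conditions. In the terminology of \cite{JYCC}, \eqref{eq:Ta} gives a less noisy order, and \eqref{eq:Tb} only a redundancy order. For the IC, Definition \ref{def:tin} is the strict form of the condition in \cite{GNAJ}.

\section{Main Results}\label{sec:main}
\subsection{The $K$-User IC}
Let $\beta_k=I_k(\mathbf 1)/g_{kk}$ be the reciprocal of the SINR of user $k$ when all users send at full power, and set
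\begin{equation}\label{eq:rho}
\rho=\max_k\max\Big\{\beta_k,\ \sum_{j\ne k}g_{kj}\beta_j\Big\}.
\end{equation}

\begin{theorem}\label{thm:ic}
Every $K$-user Gaussian IC satisfies
\begin{equation}
\gap(\mathcal C^{\rm IC},\mathcal R^{\rm TIN})\le\log(1+2\rho).
\end{equation}
For each $\rho>0$, the supremum of this gap over channels with parameter $\rho$ is at least $\frac12\log(1+\rho)$.
\end{theorem}

Suppose, for example, that every user has an SNR of at least $30$ dB and a total INR of at most $10$ dB. Then $\rho\le0.11$ and the gap is below $0.29$ bits, for any number of users and any pattern of cross gains. With a total INR of at most $5$ dB, it is below $0.04$ bits. In the strict TIN regime, $\rho$ decays polynomially in $P$.

\subsection{Cellular Networks}
\begin{theorem}\label{thm:cell}
In the strict TIN regime, $\mathcal P^{\rm IMAC}$ and $\mathcal P^{\rm IBC}$ are achieved by multi-cell TIN for all large $P$. Moreover, there is $\eta>0$, depending only on the strength levels, such that:
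\begin{enumerate}
\item $\gap(\mathcal C^{\rm IMAC},\mathcal P^{\rm IMAC})=O(P^{-\eta})$.
\item $\gap(\mathcal C^{\rm IBC},\mathcal P^{\rm IBC})=O(P^{-\eta})$, provided that \eqref{eq:Ta} holds for all $j\ne i$ and $2\le l\le L_i-1$.
\end{enumerate}
\end{theorem}

The proviso is empty for cells with at most two users. In particular, the theorem covers both branches of the 2-cell, 3-user network discussed in \cite{JYCC}.

\begin{remark}
Under these conditions, every weighted sum capacity is the value of a geometric program, up to $O(P^{-\eta})$ times the total weight. Geometric programs are a standard high-SINR approximation in power control \cite{Chiang}. Here they approximate the optimum over all codes, including operating points at which some users have small rates.
\end{remark}

\subsection{The Two-User IC}
\begin{theorem}\label{thm:two}
For the two-user IC, suppose that
\begin{equation}\label{eq:generic}
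\alpha_{11}\notin\{0,\ \alpha_{21},\ \alpha_{12}+\alpha_{21}\},\qquad
\alpha_{22}\notin\{0,\ \alpha_{12},\ \alpha_{12}+\alpha_{21}\}.
\end{equation}
Then $\gap(\mathcal C^{\rm IC},\mathcal R^{\rm HK})=O(P^{-\eta})$ for some $\eta>0$ depending only on the strength levels.
\end{theorem}

For the symmetric channel with $\mathrm{INR}=\mathrm{SNR}^\alpha$, this covers every $\alpha\ge0$ except $1/2$ and $1$.

\section{Outer Bounds}\label{sec:outer}
\subsection{Auxiliary Lemmas}
For a random vector $U\in\mathbb C^n$ with finite second moment, let
\[
\sigma^2(U)=\tfrac1n\mathbb E\|U-\mathbb EU\|^2,\qquad N(U)=\tfrac1{\pi e}2^{h(U)/n},\qquad N_t(U)=N(U+\sqrt t\,G).
\]
Each occurrence of $G$ is a fresh independent standard Gaussian vector. We set $N(U)=0$ if $U$ has no density, and define $N(U|W)$ using $h(U|W)$. Thus $N(U)\le\sigma^2(U)$ and $N_t(cU)=|c|^2N_{t/|c|^2}(U)$. Also, $N_t(U)$ increases with $t$, while $N_t(U)/t=2^{I(U;U+\sqrt tG)/n}$ does not increase.

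We use three known facts, for independent $U,V,S$.
\begin{itemize}
\item \emph{EPI} \cite[Ch.~2]{EGK}: $N(U+V)\ge N(U)+N(V)$. This also holds conditioned on $W$ if $U$ and $V$ are conditionally independent given $W$.
\item \emph{Submodularity} \cite{Mad}: if $N(S)>0$, then
\begin{equation}\label{eq:sub}
\frac{N(S+U+V)}{N(S+U)}\le\frac{N(S+V)}{N(S)} .
\end{equation}
This is the data processing inequality $I(V;S+U+V)\le I(V;S+V)$.
\item \emph{Costa's concavity} \cite{Costa}: $t\mapsto N_t(U)$ is concave on $t>0$.
\end{itemize}

In the next three lemmas, $U$ and $V$ are independent and $t>0$.

\begin{lemma}\label{lem:1}
$\displaystyle N(U+V)+t\le N_t(U+V)\le\frac{N_t(U)N_t(V)}t\le\Big(1+\frac{\sigma^2(V)}t\Big)N_t(U)$.
\end{lemma}

\begin{lemma}\label{lem:2}
If $N(V)>0$, then $\displaystyle\Big(1+\frac{\sigma^2(V)}t\Big)N(U+V)\ge N(U)+N(V)\frac{N_t(U)}t$.
\end{lemma}

\begin{lemma}\label{lem:3}
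If $N(V)>0$ and $0<s<t$, then $\displaystyle N(U+V)\ge\Big(1-\frac st\Big)N(V)+N_s(U)\frac{N(V)}{N_t(V)}$.
\end{lemma}

If $V$ is independent of $(U,W)$, Lemmas \ref{lem:1} and \ref{lem:3} remain true with all terms involving $U$ conditioned on $W$. The proofs are in Appendix \ref{app:lemmas}. The lemmas are close in spirit to Courtade's inequalities \cite{Court}, which also combine the EPI with submodularity.

Lemma \ref{lem:1} says that a weak summand matters no more than somewhat stronger Gaussian noise. Lemma \ref{lem:2} improves the EPI when $U$ carries information above the level of $V$. Lemma \ref{lem:3} lets $V$ act as noise on $U$, at a price that measures the levels which $V$ leaves empty.

\subsection{Proof of Outer Bound: $K$-User IC}
Consider any code, and let $S_k=Y_k-h_{kk}X_k$. Define
\[
\delta_j=\beta_j/\rho,\qquad p_j=N_{\delta_j}(X_j)-\delta_j .
\]
The EPI and the power constraint give $p_j\in[0,1]$.

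By \eqref{eq:rho}, $\sum_{j\ne k}g_{kj}\delta_j\le1$. Hence $S_k$ is distributed as $\sum_{j\ne k}h_{kj}(X_j+\sqrt{\delta_j}G)$ plus independent Gaussian noise of variance $1-\sum_{j\ne k}g_{kj}\delta_j$. The EPI yields
\begin{equation}\label{eq:icS}
N(S_k)\ge I_k(\mathbf p).
\end{equation}
Next apply Lemma \ref{lem:1} with $U=X_k$, $V=S_k/h_{kk}$ and $t=\delta_k$. Since $\sigma^2(V)\le\beta_k=\rho\delta_k$,
\[
N(Y_k)/g_{kk}\le(1+\rho)(p_k+\delta_k)-\delta_k=(1+\rho)p_k+\beta_k .
\]
We also have $N(Y_k)/g_{kk}\le1+\beta_k\le1+\rho$. With $p_k'=\min\{1,\ p_k+\beta_k/(1+\rho)\}$, it follows that
\begin{equation}\label{eq:icY}
N(Y_k)\le(1+\rho)g_{kk}p_k',\qquad
I_k(\mathbf p')\le I_k(\mathbf p)+\frac\rho{1+\rho}\le\frac{1+2\rho}{1+\rho}I_k(\mathbf p).
\end{equation}
Combining \eqref{eq:icS} and \eqref{eq:icY} gives, for all $k$,
\[
\frac1nI(X_k;Y_k)=\log\frac{N(Y_k)}{N(S_k)}\le\log\frac{g_{kk}p_k'}{I_k(\mathbf p')}+\log(1+2\rho).
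\]
Apply Fano's inequality, and let $n\to\infty$ along a subsequence on which $\mathbf p'$ converges. This proves the upper bound in Theorem \ref{thm:ic}. The lower bound is proved in Appendix \ref{app:ach}. \qed

\subsection{Conventions for the Cellular Proofs}
Choose $\eta>0$ such that \eqref{eq:T0}, and every inequality in \eqref{eq:T1} that holds, has slack at least $4\eta$. Put $\epsilon=P^{-\eta}$ and take $P$ large. Conditions \eqref{eq:Ta} and \eqref{eq:Tb} give, respectively,
\begin{equation}\label{eq:ab}
\text{(a)}\quad\gamma_{ij}^{[l]}=O(\epsilon^4)\,\nu_i^{[l-1]},\qquad
\text{(b)}\quad\gamma_{ij}^{[l]}g_{ij}^{[l]}=O(\epsilon^4)\,\gamma_{ij}^{[l-1]} .
\end{equation}
All gains are bounded below, so $\nu_i^{[l]}=O(\gamma_{ij}^{[l]})$. In either case we therefore have, for $i\notin\{j,k\}$,
\begin{equation}\label{eq:scales}
\nu_i^{[l]}=O(\epsilon^4)\,\nu_i^{[l-1]},\qquad
\gamma_{ij}^{[l]}=O(\epsilon^4)\,\gamma_{ij}^{[l-1]},\qquad
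\gamma_{ij}^{[l]}g_{ki}^{[m]}=O(\epsilon^4).
\end{equation}
The last estimate includes $l=1$.

We write $u\lesssim v$ for $u\le(1+O(\epsilon))v$. Implied constants depend only on $K$, the $L_i$ and the $\kappa_{ij}^{[l]}$. Given $P$ and $\R$ in the capacity region, we fix a code so long and reliable that the error terms in Fano's inequality are at most $\epsilon$ bits per channel use.

For $0<\theta<1$, let $\R'=(\R+3(\log\theta)\mathbf 1)^+$. A partial sum of $\R'$ is either zero or smaller than that of $\R$ by at least $-3\log\theta$. Hence
\begin{equation}\label{eq:backoff}
2^{R_i'^{[1:l]}}\le\max\big\{1,\ \theta^3\,2^{R_i^{[1:l]}}\big\}.
\end{equation}
We will show that $\R'$ lies in the required region for $\theta=1-C\epsilon$, with $C$ a large constant. The achievability of the two regions is proved in Appendix \ref{app:ach}.

\subsection{Proof of Outer Bound: IMAC}
Fix cells $i\ne j$. Let $A_l=h_{ii}^{[l]}\bar X_i^{[l]}$, $c_l=h_{ij}^{[l]}/h_{ii}^{[l]}$ and $\gamma_l=|c_l|^2=\gamma_{ij}^{[l]}$. The first $l$ users of cell $i$ contribute
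\[
B_l=\sum_{m\le l}A_m\ \text{ at BS-}i,\qquad C_l=\sum_{m\le l}c_mA_m\ \text{ at BS-}j,
\]
with $B_0=C_0=0$. The next lemma rules out any useful alignment of these signals at BS-$j$.

\begin{lemma}\label{lem:up}
Uniformly in $s\ge0$ and $t\ge\epsilon$, for every $l\in\langle L_i\rangle$,
\[
N_{s+t}(C_l)\gtrsim N_s(C_{l-1})+\gamma_lN_{t/\gamma_l}(B_l).
\]
\end{lemma}
\begin{proof}
We use induction on $l$. Put $\tau=t/\gamma_l$, $U=C_{l-1}+\sqrt sG$ and $V=c_lA_l+\sqrt tG$. Then $N(U+V)=N_{s+t}(C_l)$ and $N(V)=\gamma_lN_\tau(A_l)$. By Lemma \ref{lem:1},
\begin{equation}\label{eq:up1}
\gamma_lN_\tau(B_l)\le N(V)\,\frac{N_\tau(B_{l-1})}\tau .
\end{equation}
If $l=1$ or case (a) of \eqref{eq:ab} holds, the last fraction is at most $1+\sigma^2(B_{l-1})/\tau=1+O(\epsilon^3)$. The EPI for $U+V$ then gives the claim.

In case (b), let $T=\gamma_{l-1}\tau$. By \eqref{eq:scales}, $T\ge t$. The induction hypothesis, with $(0,T)$ in place of $(s,t)$, gives
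\[
\frac{N_T(U)}T\ge\frac{N_T(C_{l-1})}T\gtrsim\frac{N_\tau(B_{l-1})}\tau .
\]
Moreover,
\[
\frac{\sigma^2(V)}T\le\frac{\gamma_lg_{ij}^{[l]}}{t\gamma_{l-1}}+\frac{\gamma_l}{\gamma_{l-1}}=O(\epsilon^3).
\]
Lemma \ref{lem:2} at level $T$, together with \eqref{eq:up1}, gives the claim.
\end{proof}

Let $S_i$ be the inter-cell interference plus noise at BS-$i$, and set $y_i=N(S_i)$. By \eqref{eq:scales},
\begin{equation}\label{eq:small}
\gamma_{ij}^{[l]}\sigma^2(S_i)=O(\epsilon^4),\qquad \nu_i^{[l]}\sigma^2(S_i)=O(\epsilon^4).
\end{equation}
Give BS-$i$ the inputs of its users $l+1,\dots,L_i$. Fano's inequality gives $2^{R_i^{[1:l]}}y_i\lesssim N(B_l+S_i)$. We bound the right side once by its variance and once by Lemma \ref{lem:1}, and obtain
\begin{equation}\label{eq:up2}
2^{R_i^{[1:l]}}y_i\lesssim g_{ii}^{[l]},\qquad 2^{R_i^{[1:l]}}y_i\lesssim N_{\epsilon/\gamma_l}(B_l).
\end{equation}
Iterating Lemma \ref{lem:up} with $t=\epsilon$, and using \eqref{eq:up2}, yields $N_{L_i\epsilon}(C_{L_i})\gtrsim M_{ij}(\R)y_i$.

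Now assign a part of variance $L_i\epsilon$ of the noise at BS-$j$ to each cell $i\ne j$. Different cells are independent, so the EPI gives
\[
y_j\gtrsim1+\sum_{i\ne j}M_{ij}(\R)y_i .
\]
For $C$ large we thus have $\theta(\mathbf 1+\M(\R)^{\mathsf T}\mathbf y)\le\mathbf y$ and $\theta\,2^{R_i^{[1:l]}}y_i\le g_{ii}^{[l]}$. Put $\mathbf y'=\mathbf y/\theta^2$. From \eqref{eq:backoff}, \eqref{eq:small} and $y_i\le\sigma^2(S_i)$,
\begin{gather*}
\mathbf 1+\M(\R')^{\mathsf T}\mathbf y'\le(1+O(\epsilon^4))\mathbf 1+\theta\M(\R)^{\mathsf T}\mathbf y\le\theta^{-1}\big(\mathbf 1+\M(\R)^{\mathsf T}\mathbf y\big)\le\mathbf y',\\
2^{R_i'^{[1:l]}}y_i'\le\max\big\{y_i',\ \theta\,2^{R_i^{[1:l]}}y_i\big\}\le g_{ii}^{[l]} .
\end{gather*}
Hence $\R'\in\mathcal P^{\rm IMAC}$, which proves part 1 of Theorem \ref{thm:cell}. \qed

\subsection{Proof of Outer Bound: IBC}
For each base station define
\[
\delta_j=\frac{\epsilon}{\max_{k\ne j,\,m}g_{kj}^{[m]}},\qquad x_j=N_{\delta_j}(X_j)\in[\delta_j,1+\delta_j].
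\]
Fix a cell $i$ and suppress its index: write $X=X_i$, $L=L_i$, $\nu_l=\nu_i^{[l]}$ and $\gamma_{lj}=\gamma_{ij}^{[l]}$. After division by its direct coefficient, user $l$ observes $X+S_l$, where
\[
S_l=\sum_{j\ne i}c_{lj}X_j+\sqrt{\nu_l}\,G,\qquad|c_{lj}|^2=\gamma_{lj}.
\]
Let $q_l=\nu_l+\sum_{j\ne i}\gamma_{lj}x_j$. By \eqref{eq:scales},
\begin{equation}\label{eq:small2}
\sigma^2(S_l)=O(\epsilon^3)\,\delta_i,\qquad q_l=O(\epsilon^3)\,\delta_i .
\end{equation}
Since $\gamma_{lj}\delta_j\le\epsilon\nu_l$, the vector $S_l$ is distributed as $\sum_{j\ne i}c_{lj}(X_j+\sqrt{\delta_j}G)$ plus Gaussian noise of variance at least $(1-(K-1)\epsilon)\nu_l$. By the EPI, we may therefore write
\begin{equation}\label{eq:split}
S_l=S_l'+\sqrt{\epsilon\nu_l}\,G,\qquad N(S_l)\ge N(S_l')\ge(1-K\epsilon)q_l .
\end{equation}

The following lemma is a sharp form of the redundancy order of \cite{JYCC}. It treats all interferers at once, and each may satisfy either branch of \eqref{eq:T1}.

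\begin{lemma}\label{lem:down}
Let $b=a+1\le L$, and let $W$ be any collection of messages of cell $i$. Then
\[
N(X+S_a|W)\gtrsim q_a+q_b\,\frac{N(X+S_b|W)}{N(S_b)} .
\]
\end{lemma}
\begin{proof}
For $s>0$ define
\[
E(s)=\frac{N_s(S_b)}s,\qquad H(s)=\frac{N_{s/\epsilon}(S_a)}{N(S_a)} .
\]
Lemma \ref{lem:3} with $t=s/\epsilon$, followed by Lemma \ref{lem:1}, gives
\[
N(X+S_a|W)\ge(1-\epsilon)N(S_a)+\frac{N_s(X|W)}{H(s)}\ge(1-\epsilon)N(S_a)+\frac{N(X+S_b|W)}{E(s)H(s)} .
\]
In view of \eqref{eq:split}, it suffices to find $s$ such that
\begin{equation}\label{eq:goal}
N(S_b)\gtrsim q_b\,E(s)H(s).
\end{equation}

Write $S_b$ as a sum of $K$ independent vectors, indexed by $j=0$ and the cells $j\ne i$:
\[
V_0=\sqrt{(1-(K-1)\epsilon)\nu_b}\,G,\qquad V_j=c_{bj}X_j+\sqrt{\epsilon\nu_b}\,G .
\]
Their variances are at most $v_0=\nu_b$ and $v_j=\gamma_{bj}+\epsilon\nu_b=O(\gamma_{bj})$. Put $s_j=v_j/\epsilon$. Also put $w_0=\nu_b$ and $w_j=\gamma_{bj}x_j$, so that $\sum_jw_j=q_b$.

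\emph{Step 1.} Order the summands by decreasing $v_j$, and let $U_j$ be the sum of those that precede $V_j$. Lemma \ref{lem:2} gives
\[
N(U_j+V_j)\gtrsim N(U_j)+N(V_j)N_{s_j}(U_j)/s_j .
\]
Since $\sigma^2(S_b-U_j)\le Kv_j$, Lemma \ref{lem:1} gives $N_{s_j}(S_b)\lesssim N_{s_j}(U_j)$. Adding the summands one at a time, we obtain
\begin{equation}\label{eq:step1}
N(S_b)\gtrsim\sum_jN(V_j)E(s_j).
\end{equation}

\emph{Step 2.} We claim that $N(V_j)\gtrsim w_jH(s_j)$ for every $j$. For $j\ne0$ let $d_j=\epsilon/g_{ij}^{[b]}\ge\delta_j$, so that $N(V_j)=\gamma_{bj}N_{d_j}(X_j)\ge w_j$. Clearly $N(V_0)\gtrsim w_0$ as well.

Suppose that $j=0$, or that case (a) of \eqref{eq:ab} holds for $j$ and $l=b$. Then $v_j=O(\epsilon^4)\nu_a$. Apply \eqref{eq:sub}, taking for $S$ the Gaussian noise in $S_a$. This gives $H(s_j)\le1+v_j/(\epsilon^2\nu_a)\lesssim1$, and the claim follows.

In case (b), apply \eqref{eq:sub} with $S=c_{aj}(X_j+\sqrt{\delta_j}G)$, which is an independent summand of $S_a$. With $e_j=v_j/(\epsilon^2\gamma_{aj})$, this gives
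\[
H(s_j)\le\frac{N_{\delta_j+e_j}(X_j)}{x_j}\le\frac{N_{d_j+e_j}(X_j)}{x_j}\le\Big(1+\frac{e_j}{d_j}\Big)\frac{N_{d_j}(X_j)}{x_j}=\Big(1+\frac{e_j}{d_j}\Big)\frac{N(V_j)}{w_j}.
\]
By (b), $e_j/d_j=O\big(\gamma_{bj}g_{ij}^{[b]}/(\epsilon^3\gamma_{aj})\big)=O(\epsilon)$. This proves the claim.

Substituting into \eqref{eq:step1} gives $N(S_b)\gtrsim q_b\min_jE(s_j)H(s_j)$, which is \eqref{eq:goal}.
\end{proof}

We now chain the users of cell $i$. Let $W^l$ denote its first $l$ messages, and set
\[
F_l=N(X+S_l|W^{l-1}),\qquad F_l'=N(X+S_l|W^l).
\]
Lemma \ref{lem:1} with \eqref{eq:small2}, Fano's inequality, and \eqref{eq:split} give, in turn,
\begin{equation}\label{eq:ch1}
x_i\gtrsim F_1,\qquad F_l\gtrsim2^{R_i^{[l]}}F_l',\qquad F_L'\ge N(S_L)\gtrsim q_L .
\end{equation}
For $l\le L-2$, the proviso of the theorem implies $\sigma^2(S_{l+1})=O(\epsilon^4)\nu_l$. The EPI applied to \eqref{eq:split}, followed by Lemma \ref{lem:1}, then gives
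\begin{equation}\label{eq:ch2}
F_l'\ge N(S_l')+N_{\epsilon\nu_l}(X|W^l)\gtrsim q_l+F_{l+1}.
\end{equation}
If $L\ge2$, Lemma \ref{lem:down} and \eqref{eq:ch1} handle the last pair:
\begin{equation}\label{eq:ch3}
F_{L-1}'\gtrsim q_{L-1}+q_L\frac{F_L}{N(S_L)}\gtrsim q_{L-1}+2^{R_i^{[L]}}q_L .
\end{equation}
Combining \eqref{eq:ch1}--\eqref{eq:ch3}, we get
\[
x_i\gtrsim\sum_l2^{R_i^{[1:l]}}q_l=\big(\mathbf b(\R)+\M(\R)\mathbf x\big)_i .
\]
So for $C$ large, $\theta(\mathbf b(\R)+\M(\R)\mathbf x)\le\mathbf x$, and $\mathbf x'=\theta\mathbf x$ satisfies $\mathbf x'\le\mathbf 1$. By \eqref{eq:backoff}, \eqref{eq:small2} and $\delta_i\le x_i$,
\[
\big(\mathbf b(\R')+\M(\R')\mathbf x'\big)_i\le\sum_lq_l+\theta^2x_i\le\big(O(\epsilon^3)+\theta^2\big)x_i\le x_i'.
\]
Hence $\R'\in\mathcal P^{\rm IBC}$, which proves part 2 of Theorem \ref{thm:cell}. \qed

\begin{remark}\label{rem:proviso}
The proviso is used only in \eqref{eq:ch2}. Lemma \ref{lem:down} cannot replace that step, because the factor $q_{l+1}/N(S_{l+1})$ may be small and would multiply the contributions of all later users.
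\end{remark}

\subsection{Proof of Outer Bound: Two-User IC}
Let $4\eta$ be the smallest distance from $\alpha_{11}$ or $\alpha_{22}$ to one of its excluded values in \eqref{eq:generic}. Put $\epsilon=P^{-\eta}$, and keep the conventions on $\lesssim$ and Fano's inequality. We now extract from the code a common rate as well as a private power.

\emph{Step 1: choice of parameters.} For $\{k,j\}=\{1,2\}$ let $t_j=1/g_{kj}$. By Costa's concavity, $N_t(X_j)$ has a supporting line at $t_j$:
\[
N_t(X_j)\le a_j(t+q_j)\quad\text{for all }t>0,\quad\text{with equality at }t=t_j .
\]
The EPI gives $a_j\ge1$. Letting $t\to0$ gives $q_j\ge0$, and $N_{t_j}(X_j)\le t_j+1$ gives $q_j\le1$.

Let $p_j$ be the point of $[\epsilon t_j,\,t_j/\epsilon]$ nearest to $q_j$, so that $p_j\le1$ for large $P$. Define $c_j\ge0$ by $2^{c_j}=a_j\max\{1,q_j/p_j\}$. Then
\begin{equation}\label{eq:tan}
N_t(X_j)\le2^{c_j}(t+p_j)\quad\text{for all }t>0,\qquad 2^{c_j}(t_j+p_j)\le(1+\epsilon)N_{t_j}(X_j).
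\end{equation}
The first inequality is immediate. For the second, if $q_j\le p_j$ then $p_j\le q_j+\epsilon t_j$. If $q_j>p_j$, then $t_j=\epsilon p_j$ and the left side equals $(1+\epsilon)a_jq_j$.

\emph{Step 2: entropy bounds.} Let $S_k=h_{kj}X_j+Z_k$ and $I_k=1+g_{kj}p_j$. By \eqref{eq:tan},
\begin{equation}\label{eq:twoS}
2^{c_j}I_k\lesssim N(S_k)\le1+g_{kj}.
\end{equation}
For $u,v\in\{0,1\}$ let $A_u=g_{kk}(p_k)^u$ and $B_v=1+g_{kj}(p_j)^v$. The power constraints and \eqref{eq:tan} give
\[
N_t(h_{kk}X_k)\le2^{uc_k}(t+A_u),\qquad N_t(S_k)\le2^{vc_j}(t+B_v).
\]
Lemma \ref{lem:1} with $t=\sqrt{A_uB_v}$ then yields $N(Y_k)\le2^{uc_k+vc_j}(\sqrt{A_u}+\sqrt{B_v})^2$.

For $(u,v)=(0,1),(1,1),(1,0)$, the ratio $A_u/B_v$ is within a factor $O(\epsilon^{-2})$ of
\[
P^{\alpha_{kk}},\qquad P^{\alpha_{kk}-\alpha_{jk}},\qquad P^{\alpha_{kk}-\alpha_{jk}-\alpha_{kj}},
\]
respectively. By \eqref{eq:generic}, either this ratio or its reciprocal is $O(\epsilon^2)$. Therefore
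\begin{equation}\label{eq:twoY}
N(Y_k)\lesssim2^{uc_k+vc_j}(A_u+B_v).
\end{equation}
For $(u,v)=(0,0)$, \eqref{eq:twoY} is just the variance bound. Fano's inequality, \eqref{eq:twoS} and \eqref{eq:twoY} now give, for some $\Delta=O(\epsilon)$ with $\Delta\ge0$ and all $u,v$,
\begin{equation}\label{eq:twoR}
R_k-uc_k+(1-v)c_j\le\log\frac{A_u+B_v}{I_k}+\Delta,\qquad c_j\le\log\frac{B_0}{I_k}+\Delta .
\end{equation}

\emph{Step 3: rate splitting.} Put $R_k'=(R_k-2\Delta)^+$ and $r_k=\min\{R_k',(c_k-\Delta)^+\}$. The four inequalities \eqref{eq:hk} for $\R'$ read
\[
(R_k'-ur_k)+(1-v)r_j\le\log\frac{A_u+B_v}{I_k},\qquad u,v\in\{0,1\}.
\]
If $R_k'-ur_k>0$, then $R_k'-ur_k\le R_k-uc_k-\Delta$. The inequality follows from $r_j\le c_j$ and the first part of \eqref{eq:twoR}. If $R_k'-ur_k=0$, it follows from $B_1=I_k$ when $v=1$, and from the second part of \eqref{eq:twoR} when $v=0$. Hence $\R'\in\mathcal R^{\rm HK}$, which proves Theorem \ref{thm:two}. \qed

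\section{Conclusion}\label{sec:concl}
In the regimes treated here, Gaussian codes attain the constant term of the whole capacity region as well as its GDoF. In the strict TIN regime of the IC and the IMAC, neither alignment, nor interference decoding, nor time-sharing can gain a fixed positive number of bits at high SNR.

Some cases remain open. Theorem \ref{thm:cell} does not cover the boundary of the TIN regime, including equal direct strengths within a cell. We have not removed its downlink proviso for cells with three or more users (Remark \ref{rem:proviso}). Theorem \ref{thm:two} excludes six hyperplanes, and hence the limit in which all four gains grow at the same rate.

\appendix
\section{Proofs of Lemmas \ref{lem:1}--\ref{lem:3}}\label{app:lemmas}
\emph{Lemma \ref{lem:1}.} The three inequalities are, in order, the EPI, \eqref{eq:sub} with $S=\sqrt tG$, and $N_t(V)\le t+\sigma^2(V)$.

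\medskip\noindent\emph{Lemma \ref{lem:2}.} Let $T=U+\sqrt tG$. Then $N(U|T)=tN(U)/N_t(U)$, so the conditional EPI gives
\[
N(U+V|T)\ge\frac{tN(U)}{N_t(U)}+N(V).
\]
Since $T-(U+V)$ has variance $t+\sigma^2(V)$,
\[
\frac{N(U+V)}{N(U+V|T)}=2^{I(U+V;T)/n}=\frac{N(T)}{N(T|U+V)}\ge\frac{N_t(U)}{t+\sigma^2(V)} .
\]
Multiplying the two displays proves the lemma.

\medskip\noindent\emph{Lemma \ref{lem:3}.} By \eqref{eq:sub} with $S=V$, the EPI, and the monotonicity of $N_t(V)/t$,
\[
N(U+V)\frac{N_t(V)}{N(V)}\ge N_t(U+V)\ge N_s(U)+N_{t-s}(V)\ge N_s(U)+\Big(1-\frac st\Big)N_t(V).
\]
Multiply by $N(V)/N_t(V)$.

\medskip
For the conditional forms of Lemmas \ref{lem:1} and \ref{lem:3}, use the conditional EPI, and average the logarithm of \eqref{eq:sub} over the values of $W$.

\section{Achievability}\label{app:ach}
\subsection{The Regions in Theorem \ref{thm:cell}}
\emph{IMAC.} Let $\mathbf y$ certify $\R\in\mathcal P^{\rm IMAC}$. Choose the power of UE-$(l,i)$ so that BS-$i$ receives it with power
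\[
a_i^{[l]}=\big(2^{R_i^{[1:l]}}-2^{R_i^{[1:l-1]}}\big)y_i\le g_{ii}^{[l]},
\]
where $R_i^{[1:0]}=0$. The inter-cell interference plus noise at BS-$j$ is $1+\sum_{i\ne j,\,l}\gamma_{ij}^{[l]}a_i^{[l]}\le y_j$. Decoding in the order $L_i,\dots,1$ gives user $l$ an SINR of at least $a_i^{[l]}/(y_i+\sum_{m<l}a_i^{[m]})=2^{R_i^{[l]}}-1$.

\medskip\noindent\emph{IBC.} Let $\mathbf x$ certify $\R\in\mathcal P^{\rm IBC}$. In cell $i$ put $q_l=\nu_i^{[l]}+\sum_{j\ne i}\gamma_{ij}^{[l]}x_j$. By \eqref{eq:scales}, $q_l$ decreases with $l$ for large $P$. Define
\[
u_{L_i+1}=0,\qquad u_l=2^{R_i^{[l]}}(u_{l+1}+q_l),
\]
and give layer $l$ the power $u_l-u_{l+1}$. The total power is $u_1=(\mathbf b(\R)+\M(\R)\mathbf x)_i\le x_i\le1$. Each user $m\ge l$ therefore sees normalized inter-cell interference plus noise at most $q_l$. After removing the earlier layers, it can decode layer $l$ at any rate up to $\log\frac{u_l+q_l}{u_{l+1}+q_l}\ge R_i^{[l]}$.

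\subsection{The Lower Bound in Theorem \ref{thm:ic}}
Fix $\rho>0$. Take $K=2$, $g_{11}=(1+P)/\rho$, $g_{12}=P$, $g_{21}=0$ and $g_{22}=P^3$. For large $P$, the parameter \eqref{eq:rho} equals $\rho$.

Let user 1 send at full power. Let user 2 send a private layer of power $P^{-1/2}$ and, with its remaining power, a common layer of rate
\[
\log\frac{1+g_{11}+P}{1+g_{11}+\sqrt P}=\log(1+\rho)+o(1).
\]
Both receivers can decode the common layer first. This achieves
\[
R_1=\log(\sqrt P/\rho)+o(1),\qquad R_1+R_2=\log(P^3/\rho)+\log(1+\rho)+o(1).
\]
A TIN rate pair within a bounded distance of this point must have $p_2\to0$, since $R_1\to\infty$. As $(1+P^3p_2)/(1+Pp_2)\le P^2$, its sum rate is at most
\[
\log\big((1+Pp_2+g_{11})P^2\big)=\log(P^3/\rho)+o(1).
\]
The gap per user is therefore at least $\frac12\log(1+\rho)-o(1)$.

\end{document}
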